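\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\goth}{\mathfrak}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Holonomy groups of closed pseudo-Riemannian manifolds]
{On the universality of holonomy groups of closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie subgroup $K\subset\OO(r,s)$ is the screen holonomy group of a
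closed pseudo-Riemannian manifold if and only if its group of components is finitely
generated. For connected $K$, the manifold can be chosen to be a torus or to be simply
connected. After adding a fixed trivial summand to the representation of $K$, the
metric can be made Ricci-flat. In particular, every connected linear Lie group is a
quotient of the holonomy group of a closed, simply connected, geodesically complete,
real analytic Ricci-flat manifold.
\end{abstract}

\maketitle

\section{Introduction and main result}

Hano and Ozeki \cite{HO} proved in 1956 that every connected Lie subgroup of
$\GL(n,\R)$, $n\ge2$, is the holonomy group of a linear connection. Their connections
have torsion. For Levi-Civita connections one expects few groups to occur, and still
fewer if the manifold is closed (that is, compact and without boundary). We show that
in indefinite signature this expectation is wrong.

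\begin{definition}
Let $(M,g)$ be a connected pseudo-Riemannian manifold with a parallel totally isotropic
distribution $\cN$. The Levi-Civita connection induces a metric connection on the
screen bundle $\cN^\perp/\cN$. Its holonomy group is called the screen holonomy group.
It is a quotient of the holonomy group $\Hol(g)$.
\end{definition}

\noindent{\bf Problem.} Which subgroups $K\subset\OO(r,s)$ are screen holonomy groups
of closed manifolds? What changes if the manifold is required to be simply connected or
Ricci-flat?

\medskip

In Riemannian geometry, connected holonomy groups are compact \cite{BL} and are
products of groups from Berger's list \cite{Ber}. Closed manifolds with the Ricci-flat
groups of this list were found long after the list itself, see \cite{Yau,Joy}. The
disconnected holonomy groups of closed Riemannian manifolds are also strongly
restricted \cite{Wil}. In Lorentzian geometry, T.~Leistner \cite{Le} proved that the
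screen holonomy algebra is a Riemannian holonomy algebra. Global Lorentzian examples
and disconnected groups are studied in \cite{La,BLL,LS}.

In general signature, there are large families of locally realised holonomy groups
(see the survey \cite{GL}). A.~Bolsinov and D.~Tsonev \cite{BT} realised the connected
centraliser of any $g$-symmetric operator, and C.~Boubel \cite{Bou} treated more
general algebras of parallel endomorphisms. The result closest to ours is due to
A.~Galaev \cite{Gal}. For any subalgebra $\goth k\subset\so(r,s)$, he constructed a
polynomial metric on $\R^{r+s+4}$ whose holonomy algebra is the semidirect sum of
$\goth k$ and a Heisenberg algebra. We solve the corresponding global problem.

To state the result, let $E=\R^{r,s}$, $m=r+s\ge1$, and let $V=N\oplus E\oplus N^*$,
$\dim N=k$, carry the natural form of signature $(r+k,s+k)$. The stabiliser of $N$ in
$\OO(V)$ is
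$$
P_k=\bigl(\GL(k,\R)\times\OO(E)\bigr)\ltimes U_k ,
$$
where $U_k$ is its unipotent radical. For instance, $U_2$ is the Heisenberg group of
dimension $2m+1$. Lie subgroups are assumed to have at most countably many components
but need not be closed. The identity component of $K$ is denoted by $K^0$.

\begin{theorem}\label{main}
A Lie subgroup $K\subset\OO(r,s)$ is the screen holonomy group of a closed
pseudo-Riemannian manifold if and only if $K/K^0$ is finitely generated. More
precisely, there are closed geodesically complete manifolds $(M,g)$ of the following
three kinds.
\begin{enumerate}
\item If $K$ is connected, then
$$
\Hol(g)=K\ltimes U_2
$$
for a real analytic metric of signature $(r+2,s+2)$ on the torus $M=T^{m+4}$.

\item If $K$ is connected, then
$$
\Hol(g)=\bigl(\GL^+(5,\R)\times K\bigr)\ltimes U_5
$$
for a real analytic metric of signature $(r+5,s+5)$ on a simply connected manifold $M$
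that depends only on $m$.

\item If $K/K^0$ is finitely generated, then
$$
\Hol(g)=\bigl(\GL^+(3,\R)\times K\bigr)\ltimes U_3
$$
for a smooth metric of signature $(r+3,s+3)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ricciflat}
Replace $E$ by $E\oplus\R^{50,50}$, with $K$ acting trivially on the second summand.
Then in each of the three cases of Theorem~\ref{main} the metric can be chosen
Ricci-flat.
\end{theorem}

By Leistner's theorem, $U_2$ cannot be replaced by $U_1$ in (1). In (2), some
non-trivial action on $N$ is unavoidable, since a closed simply connected manifold has
no non-zero parallel $1$-form. We do not claim that the numbers $3$, $5$ and $50$ are
optimal.

The embedding $\GL(n,\R)\subset\OO(n,n)$, $h\mapsto\mathrm{diag}\bigl(h,(h^\top)^{-1}\bigr)$,
turns these theorems into a version of the Hano--Ozeki theorem for Levi-Civita
connections.

\begin{corollary}
Every connected linear Lie group $H$ is a quotient of the holonomy group of a closed,
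simply connected, geodesically complete, real analytic Ricci-flat manifold. Moreover,
a semidirect product of $H$ with a Heisenberg group is the holonomy group of a
Ricci-flat torus.
\end{corollary}

By Ado's theorem, every finite-dimensional real Lie algebra appears in this way. Hence
there is no analogue of Berger's list even for closed simply connected Ricci-flat
manifolds. At the other extreme, we may take $K^0$ trivial.

\begin{corollary}
Every finitely generated subgroup of $\GL(n,\R)$ is isomorphic to $\Hol(g)/\Hol^0(g)$
for a closed geodesically complete Ricci-flat manifold.
\end{corollary}

It is known that connected holonomy groups of indefinite metrics need not be closed
subgroups \cite{Wu}. The groups
$K=\{\mathrm{diag}(e^{it},e^{i\lambda t})\}\subset\SO(4)$ with irrational
$\lambda\in(0,1)$ show that compactness and simple connectedness do not restore the
theorem of Borel and Lichnerowicz.

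\begin{corollary}
There is a closed simply connected $14$-manifold on which uncountably many pairwise
non-conjugate, non-closed subgroups of $\OO(5,9)$ are holonomy groups of complete
analytic metrics. The same is true for the torus $T^8$ and $\OO(2,6)$.
\end{corollary}

These results fall short of a classification of all holonomy groups of closed
manifolds. In particular, they do not address irreducible groups or groups with a small
unipotent part.

The paper is organised as follows. Section~\ref{basics} collects the standard facts we
need. In Section~\ref{lax} we explain the main idea, which is to obtain the screen
connection from a Lax equation. The proof occupies Sections~\ref{reduction} (reduction
to the base of a torus bundle), \ref{realisation} (connected groups) and \ref{einstein}
(Ricci-flat metrics). Disconnected groups are treated in the Appendix.

\section{Some basic facts: parabolic subgroups and the Ambrose--Singer theorem}
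\label{basics}

The scalar product $\langle\,,\rangle$ on $E$ is taken diagonal in the standard basis.
We have $\gl(E)=\Sym(E)\oplus\so(E)$, where $\Sym(E)$ is the space of operators that
are symmetric with respect to $\langle\,,\rangle$.

We write vectors of $V$ as $(y_a,x,z^a)$, with $x\in E$ and $a=1,\dots,k$, so that the
quadratic form is $2y_az^a+\langle x,x\rangle$ and $N=\{x=0,\ z=0\}$. Summation over
repeated indices $a,b,c$ is understood. The Lie algebra $\goth p_k$ of $P_k$ consists
of the operators
\begin{equation}\label{p}
(y_a,\ x,\ z^a)\mapsto
\bigl(-\Gamma^b_ay_b-\langle\beta_a,x\rangle+\gamma_{ab}z^b,\ \
Ax+\beta_bz^b,\ \ \Gamma^a_bz^b\bigr),
\end{equation}
where $\Gamma\in\gl(k,\R)$, $A\in\so(E)$, $\beta_a\in E$ and
$\gamma_{ab}=-\gamma_{ba}$. The Lie algebra $\goth u_k$ of $U_k$ is given by
$\Gamma=0$, $A=0$. Its derived algebra is given by the further condition $\beta=0$.
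Thus $\goth u_k/[\goth u_k,\goth u_k]=N\otimes E$, and $P_k$ acts on this quotient
through $\GL(k,\R)\times\OO(E)$. As $\goth u_k$ is nilpotent, it is generated by any
subspace that projects onto $N\otimes E$.

Consider now a connection in a vector bundle over a connected manifold $M$. Its
holonomy group $H$ is a Lie subgroup, and $\pi_1(M)$ maps onto $H/H^0$
\cite[Ch.~II]{KN}. If $M$ is closed, then $\pi_1(M)$ is finitely generated. This proves
the ``only if'' part of Theorem~\ref{main}.

We compute holonomy algebras by the Ambrose--Singer theorem \cite{AS}:

\medskip
\noindent{\it The holonomy algebra at a point is spanned by the curvature operators at
all points of $M$, carried to the given point by parallel transport along all paths.}
\medskip

We also use the fact that if a connection form takes values in a subalgebra $\goth h$,
then parallel transport, written in the same frame, lies in the connected Lie subgroup
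with Lie algebra $\goth h$.

\section{Screen connections and Lax equations}\label{lax}

This section is explanatory, and the proofs do not depend on it.

The coefficients of the metrics in \cite{Gal} grow polynomially in the screen
coordinates, so they cannot be made periodic as they stand. We look instead for a
metric that is invariant under translations along $\cN^\perp$, like a plane wave in
Rosen coordinates:
$$
g=2\,du^a\,dv_a+\langle e(u)\,dw,\ e(u)\,dw\rangle,\qquad e(u)\in\GL(E).
$$
Its screen connection is $d+A$, where $-A$ is the skew-symmetric part of $de\,e^{-1}$.
Prescribing $A$ is therefore a system of differential equations for $e$, which is
overdetermined when $k$ and $m$ are large.

Two observations remove this difficulty. First, the relation between $e$ and $A$ is
preserved by pull-backs. So it suffices to find one \emph{local} solution in \emph{two}
variables with the required holonomy, and then to map a closed base into its domain.
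Second, if $A=a(t)\,d\tau$, the substitution
\begin{equation}\label{ansatz}
\mathbf e(t,\tau)=h(t)\exp(\tau\Lambda)
\end{equation}
reduces the system to an isospectral deformation of $\Lambda$ whose skew-symmetric part
is $-a(t)$. Its symmetric part $L$ must satisfy
\begin{equation}\label{ode}
\dot L=\bigl[\,a,\ \mathrm{ad}_L^{-1}\,\dot a\,\bigr].
\end{equation}
The operator $\mathrm{ad}_L^{-1}$ is familiar from Manakov's sectional operators
\cite{Man}, which enter holonomy theory in \cite{BT} as formal curvature tensors. Here
its role is different: equation \eqref{ode} can be solved locally for \emph{every}
curve $a(t)$ in $\so(E)$, and this is why $K$ is arbitrary.

To obtain simply connected manifolds, we replace the forms $du^a$ by a non-closed
coframe, and $dv$, $dw$ by a connection in a torus bundle. Lorentzian metrics with a
parallel null line were constructed on circle bundles by K.~L\"arz \cite{La}, using a
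nowhere vanishing closed $1$-form on the base. For us it is essential that the coframe
need not be closed.

\section{Step one. Reduction to the base of a torus bundle}\label{reduction}

Let $B$ be a closed connected $k$-manifold. We fix the following data:
\begin{itemize}
\item a coframe $\xi^1,\dots,\xi^k$ on $B$, with dual frame $Z_1,\dots,Z_k$;
\item a map $e:B\to\GL(E)$;
\item a principal $T^k\times T^m$-bundle $M\to B$ with a connection form
$(\eta_1,\dots,\eta_k,\theta)$, where $\theta$ takes values in $\R^m=E$.
\end{itemize}
Forms on $B$ are identified with their pull-backs, and the fields $Z_a$ with their
horizontal lifts. Put $\vartheta=e\theta$ and
\begin{equation}\label{metric}
g=2\,\xi^a\eta_a+\langle\vartheta,\vartheta\rangle .
\end{equation}
The coframe $(\eta,\vartheta,\xi)$ identifies each tangent space of $M$ with $V$. Let
$\cN$ be the distribution corresponding to $N$. Then $\cN^\perp$ is the vertical
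distribution.

Our data define two connections over $B$. Write
\begin{equation}\label{Gamma}
d\xi^a=-\Gamma^a_{cb}\,\xi^c\wedge\xi^b,\qquad
\Gamma^a_{cb}=-\Gamma^a_{bc},\qquad \Gamma^a_b=\Gamma^a_{cb}\,\xi^c .
\end{equation}
Then $DZ_b=\Gamma^a_bZ_a$ is a torsion-free connection on $TB$. Next, decompose
\begin{equation}\label{SA}
de\,e^{-1}=S-A,\qquad S=S_b\,\xi^b,\quad S_b\in\Sym(E),
\end{equation}
with $A$ taking values in $\so(E)$. Then $d+A$ is a metric connection on $B\times E$.
Finally, define operators $Q_{cb}:E\to E$ by
\begin{equation}\label{Q}
Q_{cb}\,\xi^c=dS_b+[A,S_b]-\Gamma^c_bS_c+S_bS .
\end{equation}
We say that $Q$ is \emph{invertible} at a point if the $km\times km$ block matrix
$(Q_{cb})$, that is, the map $(x^c)\mapsto(Q_{cb}x^c)$ of $E^k$ to itself, is invertible
there.

\begin{lemma}\label{LC}
The Levi-Civita connection form of \eqref{metric} takes values in $\goth p_k$. In the
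notation of \eqref{p}, its components $\Gamma$ and $A$ are the forms defined by
\eqref{Gamma} and \eqref{SA}. If $Y$ is vertical and $W$ is arbitrary, then
$R(W,Y)\in\goth u_k$. The component $\beta_b$ of $R(Z_c,Y)$ equals
$Q_{cb}\,\vartheta(Y)$.
\end{lemma}

\begin{proof}
The forms $d\theta$ and $d\eta_a$ come from $B$. Write
$e\,d\theta=f_{bc}\,\xi^b\wedge\xi^c$ and $d\eta_a=\Phi_{abc}\,\xi^b\wedge\xi^c$, with
coefficients skew-symmetric in $b,c$, and put
\begin{equation}\label{betagamma}
\begin{aligned}
\beta_b&=S_b\vartheta+f_{bc}\,\xi^c,\\
\gamma_{ac}&=\Gamma^b_{ac}\,\eta_b-\langle f_{ac},\vartheta\rangle
+(\Phi_{acb}-\Phi_{cab}-\Phi_{bac})\,\xi^b .
\end{aligned}
\end{equation}
Since $\gamma_{ac}=-\gamma_{ca}$, formula \eqref{p} defines a metric connection. It is
torsion-free if
$$
\begin{aligned}
&d\xi^a+\Gamma^a_b\wedge\xi^b=0,\\
&d\vartheta+A\wedge\vartheta+\beta_b\wedge\xi^b=0,\\
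&d\eta_a-\Gamma^b_a\wedge\eta_b-\langle\beta_a\wedge\vartheta\rangle
+\gamma_{ac}\wedge\xi^c=0 .
\end{aligned}
$$
The first equation is \eqref{Gamma}. The second follows from
$d\vartheta=(S-A)\wedge\vartheta+f_{bc}\,\xi^b\wedge\xi^c$. In the third, we have
$\langle S_a\vartheta\wedge\vartheta\rangle=0$ because $S_a$ is symmetric. The first two
terms of $\gamma_{ac}$ then cancel the terms containing $\eta_b$ and $\vartheta$. The
last term cancels $d\eta_a$, because $\Phi_{cab}+\Phi_{bac}$ is symmetric in $b,c$.

The diagonal blocks of the curvature form are determined by $d\Gamma+\Gamma\wedge\Gamma$
and $dA+A\wedge A$. These forms come from $B$, so $R(W,Y)\in\goth u_k$ for vertical $Y$.
The component $\beta_b$ of the curvature form is
$d\beta_b+A\wedge\beta_b+\beta_c\wedge\Gamma^c_b$. Modulo forms coming from $B$, it equals
$$
\bigl(dS_b+S_b(S-A)+AS_b-\Gamma^c_bS_c\bigr)\wedge\vartheta
=\xi^c\wedge Q_{cb}\vartheta ,
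$$
which proves the last statement.
\end{proof}

\begin{proposition}\label{hol}
Let $H\subset\GL(k,\R)\times\OO(E)$ be the holonomy group of the connection
$D\oplus(d+A)$ over $B$. Suppose that $e$ preserves an orthogonal decomposition
$E=E_1\oplus\dots\oplus E_n$ (possibly $n=1$), and that for each $j$ the restriction of
$Q$ to $E_j$ is invertible at some point of $B$. Then $\Hol(g)=H\ltimes U_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LC}, $\Hol(g)\subset P_k$. Modulo $U_k$, parallel transport along a curve
in $M$ is the parallel transport of $D\oplus(d+A)$ along its projection. The fibres are
connected, so every loop in $B$ is the projection of a loop in $M$. Hence the image of
$\Hol(g)$ in $P_k/U_k$ is $H$.

Consider a point where the $j$-th block of $Q$ is invertible. The operators $R(Z_c,Y)$
with $Y$ vertical and $\vartheta(Y)\in E_j$ lie in $\goth u_k$, and their images in
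$N\otimes E$ span $N\otimes E_j$. Parallel transport preserves both $\goth u_k$ and
$N\otimes E_j$, since $A$ preserves $E_j$. Therefore $\goth{hol}(g)\cap\goth u_k$
projects onto $N\otimes E$, and $U_k\subset\Hol(g)$.
\end{proof}

The condition on $Q$ can always be achieved without changing $H$.

\begin{lemma}\label{scalar}
Let $\psi:B\to\R$ have a non-degenerate critical point. Replacing $e$ by
$\exp(\mu\psi)\,e$ does not change $A$. For all but finitely many $\mu\in\R$, it makes
$Q$ invertible at that point.
\end{lemma}

\begin{proof}
The form $S$ is replaced by $S+\mu\,d\psi\cdot\Id$. At the critical point, $Q_{cb}$ is
replaced by $Q_{cb}+\mu\,(Z_cZ_b\psi)\,\Id$. The determinant of this block matrix is a
polynomial in $\mu$ with non-zero leading coefficient.
\end{proof}

\begin{proposition}\label{complete}
The metric \eqref{metric} is geodesically complete.
\end{proposition}

\begin{proof}
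Let $\sigma:[0,t_0)\to M$, $t_0<\infty$, be a geodesic, and let $(y,x,z)$ be the
components of its velocity. By \eqref{p} and \eqref{betagamma},
$$
\dot z^a=-\Gamma^a_{cb}z^cz^b=0,\qquad \dot x=-(A+S)(\dot\sigma)\,x .
$$
Thus the projection of $\sigma$ is an integral curve of the vector field $z^aZ_a$ on the
closed manifold $B$, and it extends smoothly to $[0,t_0]$. The equation for $x$ is linear
along this curve, so $x$ is bounded. The remaining equation,
$$
\dot y_a=\Gamma^b_{ca}z^cy_b+\langle\beta_a(\dot\sigma),x\rangle
-\gamma_{ab}(\dot\sigma)z^b,
$$
is inhomogeneous linear in $y$ with bounded coefficients, so $y$ is bounded too. Hence
$\dot\sigma$ stays in a compact subset of $TM$, and $\sigma$ extends past $t_0$.
\end{proof}

Notice that the bundle $M\to B$ plays no role in the hypotheses of
Proposition~\ref{hol}. We are free to use it to control $\pi_1(M)$.

\section{Step two: Realisation of connected groups}\label{realisation}

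We begin with the local solution announced in Section~\ref{lax}.

\begin{proposition}\label{local}
Let $K\subset\OO(E)$ be a connected Lie subgroup. There are an open interval $I\ni0$ and
an analytic map $\mathbf e:I\times\R\to\GL(E)$, $\mathbf e(0,0)=\Id$, with the following
property. For any smooth map $u:B\to I\times\R$, the form $A$ associated with
$e=\mathbf e\circ u$ takes values in the Lie algebra $\goth k$ of $K$. If $u$ is a
submersion at some point, then the holonomy group of $d+A$ is $K$.
\end{proposition}

\begin{proof}
As in \cite{Gal}, choose a basis $X_1,\dots,X_d$ of $\goth k$ and put
$$
a(t)=tX_1+t^2X_2+\dots+t^dX_d .
$$
Let $\Lambda=\mathrm{diag}(1,2,\dots,m)$, and let $\Sym'\subset\Sym(E)$ consist of the
operators with zero diagonal. The map $\mathrm{ad}_\Lambda:\Sym'\to\so(E)$ multiplies
the $(i,j)$ entry by $i-j$. It is injective, and the two spaces have the same dimension.
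Hence $\mathrm{ad}_L:\Sym'\to\so(E)$ is an isomorphism for all $L\in\Sym(E)$ close to
$\Lambda$, and its inverse is analytic in $L$.

Since $[\so(E),\Sym(E)]\subset\Sym(E)$, equation \eqref{ode} is an analytic ordinary
differential equation in $\Sym(E)$. Let $L(t)$, $t\in I$, be its solution with
$L(0)=\Lambda$, and put $C=\mathrm{ad}_L^{-1}\dot a\in\Sym'$. The identities
$\dot L=[a,C]$ and $\dot a=[L,C]$ combine into the Lax equation
$$
\frac{d}{dt}(L-a)=[C,\ L-a].
$$
Define $h$ by $\dot h=Ch$, $h(0)=\Id$. Since $a(0)=0$, we get $L-a=h\Lambda h^{-1}$. The
map \eqref{ansatz} therefore satisfies
$$
d\mathbf e\,\mathbf e^{-1}=C\,dt+L\,d\tau-a\,d\tau .
$$
For $e=\mathbf e\circ u$ with $u=(u_1,u_2)$, this gives $A=a(u_1)\,du_2$. This form takes
values in $\goth k$, so the holonomy group is contained in $K$.

Suppose $u$ is a submersion at some point. Then it has a section over a small rectangle
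in $I\times\R$, and on this rectangle the connection becomes $d+a(t)\,d\tau$. Its
curvature is $\dot a(t)\,dt\wedge d\tau$, and parallel transport in the $t$-direction is
trivial. So the holonomy algebra contains $\dot a(t)$ for all $t$ in some interval, and
these elements span $\goth k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Take $B=\R^2/2\pi\Z^2$ with coordinates $q^1,q^2$, the coframe $\xi^a=dq^a$, and the
trivial bundle with its trivial connection. Put
$$
e=\exp\bigl(\mu\cos q^1+\mu\cos q^2\bigr)\cdot
\mathbf e(\varepsilon\sin q^1,\ \sin q^2),
$$
where $\varepsilon>0$, $[-\varepsilon,\varepsilon]\subset I$, and $\mu$ is chosen by
Lemma~\ref{scalar}. Here $\Gamma=0$, so $H=\{\Id\}\times K$ by Proposition~\ref{local}.
It remains to apply Propositions~\ref{hol} and~\ref{complete}.
\end{proof}

On a simply connected base the coframe cannot be closed, and we must control the
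holonomy of $D$. We use the ``constant plus quadratic'' device that \cite{BT} applies to
metrics.

\begin{lemma}\label{coframe}
Let $B$ be parallelisable, $k\ge3$, and $b_1\in B$. There is a coframe on $B$ such that
the curvature operators of $D$ at $b_1$ generate the Lie algebra $\gl(k,\R)$.
\end{lemma}

\begin{proof}
Let $R:\Lambda^2\R^k\to\gl(k,\R)$ satisfy the Bianchi identity. Near the origin of
$\R^k$, with position vector $q$, consider the coframe
\begin{equation}\label{quadratic}
\xi=dq+\tfrac23\,R(q,dq)\,q .
\end{equation}
For constant vector fields $Y,Z$, the Bianchi identity gives
$$
d\xi(Y,Z)=\tfrac23\bigl(2R(Y,Z)q+R(q,Z)Y+R(Y,q)Z\bigr)=2R(Y,Z)q .
$$
By \eqref{Gamma}, $d\xi(Y,Z)=-2\,\Gamma(Y)\,\xi(Z)$, so
$\Gamma(Y)Z=-R(Y,Z)q+O(|q|^2)$. The curvature of $D$ at the origin is therefore
$$
d\Gamma(W,Y)Z=-R(Y,Z)W+R(W,Z)Y=R(W,Y)Z .
$$

Now let $v_1,\dots,v_k$ be the standard basis and take
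$$
R(Y,Z)W=(Z\cdot W)Y-(Y\cdot W)Z+(Y^1Z^3-Y^3Z^1)\,W^1v_1 ,
$$
which satisfies the Bianchi identity. The operators $R(v_i,v_{i+1})$ generate $\so(k)$,
and $R(v_1,v_3)$ differs from an element of $\so(k)$ by $\mathrm{diag}(1,0,\dots,0)$.
Traceless symmetric matrices form an irreducible $\so(k)$-module, so together these
operators generate $\gl(k,\R)$.

Finally, take any coframe on $B$ and coordinates $q$ centred at $b_1$ in which it equals
$dq$ at $b_1$. On a small ball, both this coframe and \eqref{quadratic} are close to
$dq$. Interpolating between them with a cut-off function gives the required coframe.
\end{proof}

\begin{proposition}\label{anybundle}
Let $B$ be a closed connected parallelisable manifold of dimension $k\ge3$, let $M\to B$
be any principal $T^{k+m}$-bundle, and let $K\subset\OO(E)$ be a connected Lie subgroup.
Then $M$ carries an analytic metric \eqref{metric} with holonomy group
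$(\GL^+(k,\R)\times K)\ltimes U_k$.
\end{proposition}

\begin{proof}
Choose $\xi$ as in Lemma~\ref{coframe}. Let $u:B\to I\times\R$ be a smooth map that
vanishes near $b_1$ and is a submersion at some other point, and put
$e=\mathbf e\circ u$. The form $(\Gamma,A)$ takes values in $\gl(k,\R)\oplus\goth k$.
Since $A=0$ near $b_1$, the holonomy algebra at $b_1$ contains $\gl(k,\R)\oplus0$. By
Proposition~\ref{local}, it projects onto $\goth k$. So it equals
$\gl(k,\R)\oplus\goth k$.

This equality survives $C^2$-small perturbations of $(\xi,u)$. Indeed, by the
Ambrose--Singer theorem, finitely many transported curvature operators form a basis of
$\gl(k,\R)\oplus\goth k$. They depend continuously on $(\xi,u)$, and they stay in this
algebra because $A=a(u_1)\,du_2$ for every $u$.

Fix an analytic structure on $B$. Analytic functions and tensor fields are dense among
smooth ones \cite{Gra}, so we may take $\xi$ and $u$ analytic. Then
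$H=\GL^+(k,\R)\times K$. Apply Lemma~\ref{scalar} with an analytic Morse function
$\psi$. The real Chern classes of $M\to B$ have analytic representatives, for example
the harmonic ones for an analytic Riemannian metric. Local analytic primitives of these
forms give $M$ an analytic structure and an analytic connection. Proposition~\ref{hol}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Let $B$ be the connected sum of $l$ copies of $S^2\times S^3$, where $l\ge m+5$ is odd.
It is a hypersurface in $\R^6$ and hence is stably parallelisable. A closed connected
stably parallelisable $5$-manifold is parallelisable if and only if
$\sum_{i=0}^2\dim H_i(B;\Z_2)$ is even \cite{BK}. In our case the sum is $1+l$, so $B$
is parallelisable.

We have $\pi_1(B)=0$ and $\pi_2(B)=H_2(B;\Z)=\Z^l$. Let $M\to B$ be a principal
$T^{m+5}$-bundle whose Chern class is a surjection $\Z^l\to\Z^{m+5}$. Up to sign, this
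surjection is the boundary map $\pi_2(B)\to\pi_1(T^{m+5})$ of the homotopy sequence.
Hence $M$ is simply connected, and we apply Propositions~\ref{anybundle}
and~\ref{complete}.
\end{proof}

\section{Step three: Ricci-flat metrics}\label{einstein}

For the metrics \eqref{metric}, the Ricci tensor has only $k(k+1)/2$ components that can
be non-zero, however large the screen is.

\begin{proposition}\label{ricci}
The Ricci tensor of \eqref{metric} is the pull-back of the symmetric tensor on $B$ given
by
\begin{equation}\label{Ric}
\Ric(Z_c,Z_b)=\Ric^D(Z_c,Z_b)+\Ric^D(Z_b,Z_c)-\tr Q_{cb}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X^a,Y_i,Z_a$ be the frame dual to $\eta_a,\vartheta^i,\xi^a$, and put
$\epsilon_i=g(Y_i,Y_i)=\pm1$. By the symmetries of the curvature tensor,
$$
\begin{aligned}
\Ric(W,W')={}&g\bigl(R(Z_a,W)W',X^a\bigr)+g\bigl(R(Z_a,W')W,X^a\bigr)\\
&+\sum_i\epsilon_i\,g\bigl(R(Y_i,W)W',Y_i\bigr).
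\end{aligned}
$$
Suppose $W'$ is vertical. The first term vanishes because $\cN^\perp$ is parallel. The
other two vanish by Lemma~\ref{LC}, because elements of $\goth u_k$ map $V$ to $N^\perp$
and $N^\perp$ to $N$. For $W=Z_c$ and $W'=Z_b$, Lemma~\ref{LC} identifies the three
terms with those of \eqref{Ric}.
\end{proof}

We cancel this tensor by adding Lorentzian planes to $E$. On the plane with the form
$\mathrm{diag}(1,-1)$, consider the operators
$$
J_+=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J_-=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Both are symmetric for this form and traceless, and $J_\pm^2=\pm\Id$. If $\varphi$ is a
function on $B$, then for the block $\exp(\varphi J_\pm)$ we have $A=0$,
$S=J_\pm\,d\varphi$ and
\begin{equation}\label{block}
Q=(Dd\varphi)\,J_\pm\pm d\varphi^2\cdot\Id,\qquad \tr Q=\pm2\,d\varphi^2 .
\end{equation}
In particular, $Q$ is invertible at every non-degenerate critical point of $\varphi$.

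The next lemma is the linear step in Nash's embedding theorem \cite{Nash}. Since both
signs are available, no iteration is needed.

\begin{lemma}\label{nash}
Let $B$ be a closed manifold of dimension $k\le5$. Every symmetric $2$-tensor $F$ on $B$
can be written as
$$
F=\sum_{i=1}^{25}\bigl((d\varphi_i^+)^2-(d\varphi_i^-)^2\bigr)
$$
with Morse functions $\varphi_i^\pm$. If $F$ is analytic, they can be chosen analytic.
\end{lemma}

\begin{proof}
A map $p:B\to\R^n$ is called free if the vectors $\partial_ap$ and
$\partial_a\partial_bp$, $a\le b$, are linearly independent at each point. An embedding
followed by the map $x\mapsto(x,x\otimes x)$ is free. At each point these vectors span a
space of dimension at most $20$. The lines in these spaces thus form the image of a
manifold of dimension at most $5+19=24$. If $n>25$, then by Sard's theorem projection
along a generic line preserves freeness. So there is a free map $p:B\to\R^{25}$. Freeness
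is a $C^2$-open condition, and we may assume that the components $p_i$ are analytic
Morse functions.

At each point, let $f\in\R^{25}$ be the unique vector in the span of the vectors
$\partial_ap$, $\partial_a\partial_bp$ such that
$$
f\cdot\partial_ap=0,\qquad f\cdot\partial_a\partial_bp=-F_{ab}.
$$
The first condition makes the second independent of coordinates. So $f$ is globally
defined, and it is smooth or analytic together with $F$. Differentiating the first
condition, we get $\partial_bf\cdot\partial_ap=F_{ab}$, that is,
$F=\sum_i df_i\,dp_i$. Hence the functions $\varphi_i^\pm=\nu p_i\pm f_i/(4\nu)$ satisfy
the required identity. For large $\nu$ they are Morse functions, since
$\varphi_i^\pm/\nu$ is $C^2$-close to $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ricciflat} in cases (1) and (2)]
Take the data $B,\xi,e$ constructed in Section~\ref{realisation}, choosing
$l\ge m+105$ in case (2). Denote the tensor \eqref{Ric} by $2F$ and apply
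Lemma~\ref{nash} to $F$. Replace $E$ by $E\oplus\R^{50,50}$ and $e$ by
$$
e\oplus\bigoplus_{i=1}^{25}
\bigl(\exp(\varphi_i^+J_+)\oplus\exp(\varphi_i^-J_-)\bigr).
$$
Choose the bundle for the enlarged torus as before, so that $M$ is a torus in case (1)
and is simply connected in case (2). Formula \eqref{Ric} does not involve the bundle, so
the new metric is Ricci-flat by \eqref{block}.

The forms $\Gamma$ and $A$, and hence the group $H$, have not changed. Each new block of
$Q$ is invertible at the maximum of the corresponding Morse function.
Propositions~\ref{hol} and~\ref{complete} give the holonomy group and completeness.
\end{proof}

\section{Appendix: The case of a disconnected group}

It remains to prove case (3) of both theorems. Let $K$ be generated by $K^0$ and
$\kappa_1,\dots,\kappa_n$. The operators $\kappa_j$ need not preserve a lattice in $E$,
so they cannot serve as monodromies of a torus bundle. The following lemma allows us to
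deform the lattice without creating any holonomy.

\begin{lemma}\label{path}
For every $G\in\GL^+(E)$ there is a smooth path $e:[0,1]\to\GL(E)$, equal to $\Id$ near
$0$ and to $G$ near $1$, such that $\dot e\,e^{-1}\in\Sym(E)$.
\end{lemma}

\begin{proof}
We have seen that $[\Lambda,\Sym(E)]=\so(E)$. So $\Sym(E)$ generates the Lie algebra
$\gl(E)$, and $\exp\Sym(E)$ generates the group $\GL^+(E)$. Write
$G=\exp C_p\cdots\exp C_1$ with $C_i\in\Sym(E)$, and put
$$
e(t)=\exp\bigl(\chi_p(t)C_p\bigr)\cdots\exp\bigl(\chi_1(t)C_1\bigr),
$$
where $\chi_1,\dots,\chi_p$ increase from $0$ to $1$ on successive disjoint closed
subintervals of $(0,1)$. On the $i$-th subinterval, $\dot e\,e^{-1}=\dot\chi_iC_i$.
\end{proof}

Let $B$ be the connected sum of $n$ copies of $S^1\times S^2$. It is the union of a
piece $B_0$, which is $S^3$ with $2n$ balls removed, and $n$ tubes $S^2\times[0,1]$. Like
every orientable $3$-manifold, $B$ is parallelisable. Choose a coframe by
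Lemma~\ref{coframe}, with $b_1$ in the interior of $B_0$.

Cut $B$ along the spheres $S^2\times\{1\}$ and call the result $B'$. We define
$e:B'\to\GL(E)$ as follows.
\begin{itemize}
\item On $B_0$ put $e=\mathbf e\circ u$. Here $\mathbf e$ is given by
Proposition~\ref{local} for $K^0$, and $u$ vanishes near $b_1$ and $\partial B_0$ and is a
submersion at some point.
\item On the $j$-th tube, let $e$ be the path from Lemma~\ref{path} for
$G=\kappa_j\delta_j$, where $\delta_j=\mathrm{diag}(\det\kappa_j,1,\dots,1)\in\GL(m,\Z)$.
\end{itemize}
Then $A$ takes values in $\goth k$ and vanishes on the tubes.

Consider the metric \eqref{metric} on $B'\times T^3\times T^m$ with $\eta=dv$ and
$\theta=dw$. Glue the free end of the $j$-th tube back to $B_0$ by the fibre map
$(v,w)\mapsto(v,w')=(v,\delta_jw)$. This gives a closed manifold $M$ fibred over $B$.
Near the cut, we have $\vartheta=\kappa_j\delta_j\,dw=\kappa_j\,dw'$ on the side of the
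tube and $\vartheta=dw'$ on the other side. Since $\kappa_j$ is orthogonal, the metrics
fit together smoothly, and the coframes $(\eta,\vartheta,\xi)$ differ by the constant
matrix $\mathrm{diag}(\Id,\kappa_j,\Id)\in P_3$.

Thus $g$ has the form \eqref{metric} locally over $B$, and $d+A$ is now a connection in
the bundle obtained from $B'\times E$ with transition matrices $\kappa_j$. This is all
that is used in the proofs of Lemmas~\ref{LC} and~\ref{scalar} and of
Propositions~\ref{hol}, \ref{complete} and~\ref{ricci}.

Parallel transport in this bundle is a product of elements of $K^0$ and of the matrices
$\kappa_j^{\pm1}$, so $H\subset\GL^+(3,\R)\times K$. As in Proposition~\ref{anybundle},
loops in $B_0$ give all of $\GL^+(3,\R)\times K^0$. A loop passing once through the
$j$-th tube gives an element of $\GL^+(3,\R)\times\kappa_j^{\pm1}K^0$. Therefore
$H=\GL^+(3,\R)\times K$.

We now multiply $e$ by $\exp(\mu\psi)$, where $\psi$ is a Morse function on $B$ and $\mu$
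is chosen by Lemma~\ref{scalar}. Propositions~\ref{hol} and~\ref{complete} then give
Theorem~\ref{main}\,(3). Finally, replace $M$ by $M\times T^{100}$ and add the blocks of
Section~\ref{einstein}, which are globally defined on $B$. This makes the metric
Ricci-flat and completes the proof of Theorem~\ref{ricciflat}.

\end{document}
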